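# A slit parallelogram for the Jacobi quadratic differential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shapiro and Solynin classified the critical geodesics and trajectories of quadratic differentials on the sphere with three double poles and two simple zeros. They also showed that such trajectories carry the limiting zero distributions of Jacobi polynomials. We give short proofs of these results. For the classification, we build the flat surface from a parallelogram with a central slit, so that the critical geodesics are straight segments between six points of the plane.

## 1. Introduction

### Known results

The main results of Shapiro and Solynin [SS] are the classification of critical geodesics (their Section 8 and Theorem 5), the classification of critical trajectories (Theorem 4), and the description of limit measures (Theorems 1 and 2). Their classification uses Jenkins' structure theorem, the three pole theorem, extremal problems for reduced moduli and several degeneration arguments. It then follows geodesics through repeated crossings of strips, case by case.

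Parts of the picture have other proofs.

- Aoki and Tanda [AT] characterized the types of the corresponding Stokes graphs in terms of the parameters.
- Martínez-Finkelshtein, Martínez-González and Thabet [MMT] treated Jacobi parameters $A\notin\mathbb R$, $B>0$, using Teichmüller's lemma and deformation.
- Iwaki and Kidwai [IK] obtained four short geodesics and three loops, with their periods, for generic parameters.

### What is new

We prove all four theorems of [SS], with two small corrections noted in Sections 5 and 6. The new device is a single Euclidean model from which the geodesics can be read off, including the borderline cases. It needs only local normal forms and the fact that a compact Riemann surface of genus zero is the Riemann sphere. We use no global theorem on trajectories. Theorem B gives a uniform rule for the base points of the loops. For the limit measure, a one-line estimate replaces the study of the zeros of derivatives in [SS].

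The technique of gluing cylinders to graphs and polygons is standard. See Strebel [St], Tahar [T], and Gendron and Tahar [GT], who use it to realize prescribed residues. Identifying a zero by deformation to a real example is also done in [MMT] and [SS].

### Notation and main theorem

A constant factor does not change geodesics. So, with the standing assumptions of [SS, Sections 6–9], let
$$
\varphi=-\frac1{4\pi^2}\,\frac{(z-p_1)(z-p_2)}{(z^2-1)^2}\,dz^2,\qquad p_1\ne p_2,\quad p_j\neq\pm1 .
$$
The words *straight* and *horizontal* refer to the flat coordinates $w=\int\sqrt\varphi$. Trajectories are horizontal lines.

A *saddle connection* is a straight segment between zeros with no zero inside. Its *period* is the increment of $w$, up to sign. It is a *short geodesic* if it joins $p_1$ to $p_2$, and a *loop* otherwise. A loop is *about* a pole $e$ if it bounds an open disc whose only critical point is $e$.

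At a pole $e$ we have $\varphi\sim-\frac{r_e^2}{4\pi^2}\frac{du^2}{u^2}$ in a local coordinate $u$, where
$$
r_\infty=1,\qquad r_{\pm1}=\tfrac12\sqrt{(p_1\mp1)(p_2\mp1)} .
$$
We call $r_e$, which is defined up to sign, the *period* of $e$. If $f,g$ are the other two poles, the *weight* of $e$ is
$$m_e=|\operatorname{Im}(\bar r_f\,r_g)|.$$

**Theorem A.**

1. *Suppose the weights are not all zero, and list them as $m\le m'\le m''$. Then $m<m''$. The saddle connections are the segments of the slit parallelogram listed in Section 2.3, and their numbers are as follows.*

| weights | short geodesics | loops |
|---|---|---|
| $m<m'<m''$ | 4 | 3 |
| $m=m'<m''$ | 3 | 3 |
| $m<m'=m''$ | 4 | 2 |

2. *Suppose all weights are zero. If the $|r_e|$ satisfy the triangle inequalities, the saddle connections form a theta graph (three short geodesics). Otherwise they form a dumbbell (one short geodesic and two loops).*

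3. *Every short geodesic has a period of the form $\frac12(1\pm r_1\pm r_{-1})$. Every loop is about a pole $e$ and has period $r_e$. There is no loop about $e$ if one of the numbers $(r_f\pm r_g)/r_e$ lies in $(-1,1)$. Otherwise there is exactly one.*

## 2. Proof of Theorem A

### 2.1. The periods determine the differential

Write $p_j=\cosh\zeta_j$. With suitable signs, $r_1=\sinh\frac{\zeta_1}2\sinh\frac{\zeta_2}2$ and $r_{-1}=\cosh\frac{\zeta_1}2\cosh\frac{\zeta_2}2$, so
$$
r_{-1}\pm r_1=\cosh\frac{\zeta_1\pm\zeta_2}{2}. \tag{1}
$$
Since $p_1\ne p_2$, we have $\zeta_1\pm\zeta_2\notin2\pi i\mathbb Z$. Hence, for all choices of signs,
$$
r_\infty\pm r_1\pm r_{-1}\ne0 . \tag{2}
$$

Let $Z(r)=\{w:\operatorname{Im}(w/r)\ge0\}/r\mathbb Z$ be a half-infinite cylinder. In the coordinate $u=e^{2\pi i w/r}$, its end is a double pole of $dw^2$ with period $r$.

Suppose we assemble a sphere from plane pieces and the three cylinders $Z(r_e)$, with their ends added. Suppose the gluing maps have the form $w\mapsto\pm w+\text{const}$, and the only cone points are two of angle $3\pi$. Then $dw^2$ is a meromorphic quadratic differential, with a simple zero at each cone point in the coordinate $w^{2/3}$.

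Map this sphere conformally onto $\overline{\mathbb C}$, sending the end of $Z(r_e)$ to $e$. Then $dw^2-\varphi$ has at most three poles, all simple. A nonzero quadratic differential on the sphere has at least four poles, counted with multiplicity. Therefore $dw^2=\varphi$.

So it suffices to build one such surface.

### 2.2. The slit parallelogram

Assume the weights are not all zero. Call the periods $a,b,c$ and their poles $e_a,e_b,e_c$, where $e_c$ has the largest weight. Then $a,b$ are linearly independent over $\mathbb R$, and Cramer's rule gives
$$
c=sa+tb,\qquad |s|=\frac{m_{e_a}}{m_{e_c}}\le1,\qquad |t|=\frac{m_{e_b}}{m_{e_c}}\le1 .
$$
Thus the *slit* $S=[-c/2,c/2]$ lies in the parallelogram $P$ with vertices $(\pm a\pm b)/2$. By (2), $c/2$ is not a vertex. In other words, the three weights are not all equal.

```
     (b-a)/2 o-------------------------o (a+b)/2
            /          a-side         /
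           /                         /
   b-side /   -c/2 *=======* c/2    / b-side
         /             S           /
        /        a-side           /
       o-------------------------o
   -(a+b)/2                   (a-b)/2
```

*Step 1.* Divide $P$ by $w\mapsto-w$. The quotient is a disc with a cone point of angle $\pi$ at $0$. It has two edges, and two corners whose angles add up to $\pi$. Identify the two corners, so that each edge closes up, and attach $Z(a)$ and $Z(b)$ along the edges. The result is a sphere. The point coming from the vertices has angle $\pi+\pi+\pi=3\pi$.

*Step 2.* The image of $S$ is an embedded segment from the cone point $0$ to the point $c/2$. The latter is a regular point, even if it lies on a side of $P$. Cut along this segment, and attach $Z(c)$ to the resulting boundary circle of length $|c|$. The angle at $0$ becomes $2\pi$, and the angle at $c/2$ becomes $3\pi$.

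By Section 2.1, this surface is $(\overline{\mathbb C},\varphi)$. One zero is represented by the four vertices, and the other by $\pm c/2$. Call these six points *marked*.

### 2.3. Reading off the geodesics

A straight ray that enters the interior of a cylinder from its boundary runs to the pole and never returns. So the saddle connections are exactly the segments in $P$ that join two marked points, contain no other marked point, and do not cross $S$. They are taken up to $w\mapsto-w$. The candidates are the following.

- **The slit** always gives a loop about $e_c$.
- **The $a$-side** gives a loop about $e_a$, unless it contains an end of the slit. This happens exactly when $|t|=1$. Likewise **the $b$-side** gives a loop about $e_b$ unless $|s|=1$.
- **A diagonal** crosses or contains $S$, and gives nothing.
- **The four segments from $c/2$ to the vertices** give short geodesics with periods $(\pm a\pm b-c)/2$. Such a segment can meet $S$ again only by running along it and through $-c/2$. This happens to exactly one of the four if $S$ lies on a diagonal, that is, if $|s|=|t|$. Otherwise it happens to none.

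This proves part 1, and shows how all the saddle connections lie on the sphere.

For part 3, note that one of $(c\pm b)/a$ lies in $(-1,1)$ exactly when $|t|=1$. Likewise one of $(c\pm a)/b$ does exactly when $|s|=1$. Neither of $(a\pm b)/c$ ever does, because $a\pm b=kc$ with $k$ real forces $ks=1$.

### 2.4. Real periods

If all weights vanish, the periods are real. Take $0<a,b\le c$. By (2), $c\ne a+b$.

- If $c<a+b$, take the planar theta graph with edge lengths $\frac12(a+b-c)$, $\frac12(a-b+c)$ and $\frac12(-a+b+c)$.
- If $c>a+b$, take two loops of lengths $a$ and $b$, side by side, joined by a bar of length $\frac12(c-a-b)$.

In both cases the three faces have perimeters $a,b,c$. Replace them by $Z(a),Z(b),Z(c)$. The two vertices get angle $3\pi$, so this surface is $(\overline{\mathbb C},\varphi)$. No saddle connection enters a cylinder, so the saddle connections are the edges of the graph. Part 2 and the remaining case of part 3 follow. ∎

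## 3. Which zero is which

Put
$$
\rho(z)=\rho_\infty(z)=\frac{|z+1|+|z-1|}2,\qquad
\rho_{\pm1}(z)=\frac{2+|z\pm1|}{|z\mp1|},\qquad
\sigma(z)=\frac{|z+1|-|z-1|}2 .
$$
The level curves of $\rho$ and $\sigma$ are the ellipses and hyperbola branches with foci $\pm1$. If $\zeta_j=x_j+iy_j$, then $|p_j\pm1|=\cosh x_j\pm\cos y_j$. Hence $\rho(p_j)=\cosh x_j$ and $\sigma(p_j)=\cos y_j$.

**Theorem B.** *There is a loop about $e$ if and only if $\rho_e(p_1)\ne\rho_e(p_2)$. It is based at the zero where $\rho_e$ is larger.*

*Proof.* The map $M(z)=(z+3)/(z-1)$ exchanges $1$ and $\infty$, fixes $-1$, and satisfies $\rho\circ M=\rho_1$. It carries $\varphi$ to a constant multiple of the differential with zeros $M(p_j)$. Using $M$ and $z\mapsto -z$, we may assume $e=\infty$.

The number $\cosh\zeta$ lies in $[-1,1]$ exactly when $\operatorname{Re}\zeta=0$. By (1), (2) and Theorem A, the loop is therefore missing exactly when $x_1=\pm x_2$, that is, when $\rho(p_1)=\rho(p_2)$.

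It remains to find the base point on the parameter set
$$\Omega=\{(p_1,p_2):\rho(p_1)>\rho(p_2),\ p_2\ne\pm1\}.$$
This set is connected: first move $p_1$ far away, and then move $p_2$ freely.

We claim that the condition "the loop is based at $p_j$" is open. The loop is horizontal, since its period is $1$. Fix a short transversal $I$ through an interior point of it. For nearby parameters, two trajectories from the simple zero $p_j$ follow the two parts of the old loop until they meet $I$. Together with a piece of $I$, they form a Jordan curve with no critical point outside it except $\infty$. By the residue theorem, the integral of $\sqrt\varphi$ along this curve is $\pm1$. So $\operatorname{Im}\int\sqrt\varphi$ vanishes over the piece of $I$. By transversality that piece is a point, and the loop persists.

Hence the index $j$ is constant on $\Omega$. Take $(p_1,p_2)=(2,0)$. The loop is unique, so it is a Jordan curve symmetric in $\mathbb R$, and it meets $\mathbb R$ in exactly two points. Since it encloses $\pm1$, both points lie outside $[-1,1]$. So it is not based at $0$, and $j=1$. ∎

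## 4. The horizontal trajectories

Let $h_{\pm1}=|\operatorname{Im}r_{\pm1}|$. Multiply the imaginary parts of the two identities (1), using $\operatorname{Im}\cosh(x+iy)=\sinh x\sin y$. This gives
$$
4(h_1^2-h_{-1}^2)=\bigl(\rho(p_1)-\rho(p_2)\bigr)\bigl(\sigma(p_1)-\sigma(p_2)\bigr). \tag{3}
$$
In this section, name the zeros $p,q$ so that $\rho(p)\ge\rho(q)$, and name the finite poles $e,f$ so that $h_e\ge h_f$.

**Theorem C.** *The critical trajectories are as follows. The last column gives the type in the notation of [SS].*

| | condition | critical trajectories | type |
|---|---|---|---|
| 0 | $h_e=h_f=0$ | theta graph if $p_2=\bar p_1$; otherwise both zeros are real and the graph is a dumbbell | 6.1 |
| 1 | $h_e>h_f>0$ | loop at $p$ about $\infty$; $p\to e$; $q\to e$ twice; $q\to f$ | 6.3(b2), (b3) |
| 2 | $h_e>h_f=0$ | loop at $p$ about $\infty$; loop at $q$ about $f$; $p\to e$; $q\to e$ | 6.2 |
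| 3 | $h_e=h_f>0$, $\rho(p)>\rho(q)$ | loop at $p$ about $\infty$; $p\to q$; $q\to1$; $q\to-1$ | 6.3(b1) |
| 4 | $h_e=h_f>0$, $\rho(p)=\rho(q)$ | two arcs $p\to q$ bounding the circle domain of $\infty$; each of $\pm1$ is joined to the zero nearer to it | 6.3(a) |

*The complementary domains are a circle domain at each pole with real period, a strip from $e$ to $e$ of height $(h_e-h_f)/2$, and a strip from $e$ to $f$ of height $h_f$. A strip of height zero is absent.*

*Trajectories approach a pole of period $r$ radially if $r^2<0$, clockwise if $\operatorname{Im}r^2>0$, and counterclockwise if $\operatorname{Im}r^2<0$.*

*Proof.* A cylinder with real period is a circle domain. Any other cylinder is filled by horizontal rays running to the pole, one from each boundary point. Along them $d\arg u/d\log|u|=\operatorname{Re}r/\operatorname{Im}r$, which gives the last assertion.

In row 0, Section 2.4 applies. Both $p_1+p_2$ and $p_1p_2$ are real, so the zeros are real or conjugate. By Theorem B, there are no loops exactly when $|p_1\pm1|=|p_2\pm1|$ for both signs, that is, when $p_2=\bar p_1$.

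Now let $h_e>0$. It suffices to follow horizontal chords of the slit parallelogram until they enter a cylinder.

*Case I: the slit belongs to $\infty$.* Take $c=1$, $a=r_e$ and $b=r_f$, with nonnegative imaginary parts. By Theorem B, $\rho(p)>\rho(q)$, the slit ends represent $p$, and the vertices represent $q$. The vertices have heights $\pm\frac12(h_e-h_f)$ and $\pm\frac12(h_e+h_f)$.

In the upper half of $P$, the chords below height $\frac12(h_e-h_f)$ join the two $a$-sides. The chords above it join an $a$-side to a $b$-side. These two families give the two strips.

The third ray from $p$ prolongs the slit. If $h_e>h_f$, it meets an $a$-side and goes to $e$. If $h_e=h_f$, it meets the vertex $q$.

The zero $q$ sends one ray directly into $Z(a)$. If $h_f=0$, its other two rays form the $b$-side. If $h_f>0$, it sends one ray directly into $Z(b)$, and the last ray is the chord from $(a-b)/2$. That chord ends on the opposite $a$-side if $h_e>h_f$, and at $p$ if $h_e=h_f$. This gives rows 1–3.

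*Case II: a side belongs to $\infty$.* Take $a=1$. Since $|\operatorname{Im}c|=|t|\,|\operatorname{Im}b|$, we may take $b=r_e$ and $c=r_f$. The chords above the slit join the two $b$-sides. The chords to the right of the slit join it to a $b$-side. These two families give the two strips.

If $h_e>h_f$, the $a$-side is the loop about $\infty$. So the vertices represent $p$, whose third ray goes directly into $Z(b)$. If $h_f>0$, the zero $q=c/2$ sends two chords to the $b$-sides and one ray into $Z(c)$. If $h_f=0$, it has the slit as a loop and sends one chord to a $b$-side. This gives rows 1 and 2.

If $h_e=h_f$, then $c/2$ divides an $a$-side into two short trajectories, and $\rho(p)=\rho(q)$ by Theorem B. The third rays go from the vertex into $Z(b)$ and from $c/2$ into $Z(c)$. So each finite pole is joined to the base point of the loop about it. Since $\rho_{\pm1}=(2+2\rho)/|z\mp1|-1$, Theorem B shows that this is the nearer zero. This gives row 4. ∎

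## 5. Theorems 4 and 5 of Shapiro and Solynin

**Their Theorem 4** is Theorem C in different notation. For fixed $p_1$, their curves $L(p_1)$ and $H(p_1)$ are the zero sets of the two factors in (3). Their four regions $E^{\pm}_{\pm1}(p_1)$ are the four sign combinations of these factors. Their rays $l^+_{\pm1}$ and $l^-_{\pm1}$ are given by $r_{\pm1}^2>0$ and $r_{\pm1}^2<0$. Their half-planes are given by the sign of $\operatorname{Im}r_{\pm1}^2$.

Our rule for the direction of spiralling agrees with the proof in [SS]. The printed statement 7.B(2) has the half-planes $P_1$ and $P_2$ interchanged.

**Their Theorem 5** concerns row 1 with $p=p_1$ and $e=1$. Take $\operatorname{Im}r_{\pm1}>0$ and put $\Delta=\operatorname{Im}(\bar r_1r_{-1})$. The weights are
$$m_\infty=|\Delta|,\qquad m_1=h_{-1}<h_1=m_{-1}.$$

Shapiro and Solynin encode the topology by drawing the two strips one above the other. The loop about $\infty$ is $[0,1]$, and $p_2$ appears at points $X$ and $Y$ on the middle and top lines. Thus $[0,X]$ and $[1,X]$ are short geodesics of height $\frac12(h_1-h_{-1})$, and $[X,Y]$ is a loop of height $h_{-1}$. Part 3 of Theorem A forces
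$$
X=\tfrac12(1+r_1-r_{-1}),\qquad Y=\tfrac12(1+r_1+r_{-1}).
$$

Their nine cases (a)–(i) compare $\arg(X-j)$ with $\arg(Y-k)$ for $j,k\in\{0,1\}$. We have
$$
2\operatorname{Im}\bigl(\overline{(X-j)}\,(Y-k)\bigr)=\Delta+(k-j)h_1+(1-j-k)h_{-1}.
$$
So these cases are the nine positions of $\Delta$, in decreasing order, relative to $h_1>h_{-1}>-h_{-1}>-h_1$.

The loop about $\infty$ is at $p_1$, and the loop about $-1$ is at $p_2$. The slit belongs to $\infty$ if $|\Delta|>h_1$, and to $-1$ if $|\Delta|<h_1$. Section 2.3 now gives their theorem:

| cases | condition | short geodesics | loops | loop about $1$ |
|---|---|---|---|---|
| (a), (i) | $\lvert\Delta\rvert>h_1$ | 4 | 3 | at $p_2$ |
| (b), (h) | $\lvert\Delta\rvert=h_1$ | 4 | 2 | none |
| (c), (g) | $h_{-1}<\lvert\Delta\rvert<h_1$ | 4 | 3 | at $p_1$ |
| (d), (f) | $\lvert\Delta\rvert=h_{-1}$ | 3 | 3 | at $p_1$ |
| (e) | $\lvert\Delta\rvert<h_{-1}$ | 4 | 3 | at $p_1$ |

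## 6. The limit measure

Let $J_n=P_n^{(\alpha_n,\beta_n)}\not\equiv0$ be Jacobi polynomials with complex parameters. Let $\mu_n=\frac1n\sum_{J_n(\xi)=0}\delta_\xi$, where zeros are counted with multiplicity.

**Theorem D.** *Suppose $\alpha_n/n\to A$, $\beta_n/n\to B$, and $\mu_n$ converges weakly to a compactly supported probability measure $\mu$.*

1. *The Cauchy transform $C(z)=\int\frac{d\mu(\xi)}{z-\xi}$ satisfies almost everywhere*
$$
(1-z^2)C^2-\bigl((A+B)z+A-B\bigr)C+A+B+1=0. \tag{4}
$$
2. *Apart from possible atoms at $\pm1$, the support of $\mu$ consists of finitely many trajectories, with their end points, of*
$$
\psi=-\frac{(A+B+2)^2z^2+2(A^2-B^2)z+(A-B)^2-4(A+B+1)}{(z^2-1)^2}\,dz^2 .
$$

These are Theorems 1 and 2 of [SS], without the hypothesis $1+A+B\ne0$.

The atoms are omitted from the statement in [SS], but they do occur. For $k=\lfloor n/2\rfloor$, the polynomial $P_n^{(-k,0)}$ is a constant multiple of $(z-1)^kP_{n-k}^{(k,0)}$ [Sz, (4.22.2)]. Any limit measure then has an atom at $1$, where no trajectory ends.

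The passage to a Riccati equation below is classical; see [MMM, Section 7]. Integrating a power less than one is a familiar device in estimates of logarithmic derivatives. The general support theorem of Björk, Borcea and Bøgvad assumes that the support has area zero (see [Sh]). We do not use that theorem or that assumption.

*Proof of 1.* The Cauchy transforms $C_n=J_n'/(nJ_n)$ converge to $C$ in $L^1_{\rm loc}$. Indeed, the kernel $1/z$ differs from the bounded continuous kernel $\bar z/\max(|z|,\varepsilon)^2$ by at most $2\pi\varepsilon$ in $L^1(\mathbb C)$. For the latter kernel, the transforms converge boundedly.

Off the zeros of $J_n$ we have $C_n'/n=-n^{-2}\sum_\xi(z-\xi)^{-2}$. The function $t^{3/4}$ is subadditive, so for every disc $K$,
$$
\iint_K\Bigl|\frac{C_n'}{n}\Bigr|^{3/4}\le n^{-3/2}\sum_\xi\iint_K|z-\xi|^{-3/2}=O(n^{-1/2}).
$$
Hence, along a subsequence, $C_n\to C$ and $C_n'/n\to0$ almost everywhere. Jacobi's differential equation, divided by $n^2J_n$, reads
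$$
(1-z^2)\Bigl(C_n^2+\frac{C_n'}n\Bigr)+\frac{\beta_n-\alpha_n-(\alpha_n+\beta_n+2)z}{n}\,C_n+\frac{n+\alpha_n+\beta_n+1}{n}=0 .
$$
Its limit is (4).

*Proof of 2.* Put $g=-\frac12\bigl(\frac A{z-1}+\frac B{z+1}\bigr)$. Completing the square in (4) gives
$$4(C-g)^2dz^2=-\psi.$$
The numerator of $\psi$ is not identically zero, and it equals $4A^2$ at $1$ and $4B^2$ at $-1$. So $g$ is holomorphic at every finite regular point of $\psi$.

Near such a point, take a flat coordinate $w=x+iy$ for $\psi$ that ranges over a square. Set
$$v=\int\log|z-\xi|\,d\mu(\xi)-\operatorname{Re}\int g\,dz .$$
The Laplacian of $v$ is $2\pi\mu\ge0$. Its distributional gradient is locally integrable and satisfies
$$v_x-iv_y=(C-g)\,\frac{dz}{dw}\in\{i/2,\,-i/2\}\quad\text{almost everywhere}.$$
So $v$ depends only on $y$, is convex, and has slopes $\pm\frac12$. The slope can therefore jump at most once. On the square, $\mu$ is either zero or $dx/2\pi$ on one full horizontal segment.

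It follows that, off the critical points, the support is a union of whole trajectories of total $\psi$-length at most $2\pi$. There are only finitely many of them:

- The flat metric is complete on the sphere minus the double poles. So a nonclosed trajectory of finite length ends at zeros or simple poles. Only finitely many trajectories do so.
- Along a closed trajectory, $\sqrt\psi$ is single-valued. Since $\sqrt\psi$ has at most two branch points, one side of the curve contains none. By the residue theorem on that side, the length belongs to a fixed finite set of positive numbers. The bound on the total length then bounds the number of closed trajectories.

Any remaining point of the support is a critical point. If it is not an end point of one of these trajectories, it is isolated, and hence an atom. By (4), $C$ is essentially bounded near every point other than $\pm1$, so such an atom lies at $\pm1$. ∎
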